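# Epidemics on clustered random graphs from one comparison inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupechoux and Lelarge found the phase transition and the final size of two epidemics, diffusion and threshold contagion, on a random graph with given degrees in which some vertices are replaced by cliques. We give one short proof of all four of their limit theorems. It rests on a finite inequality: up to a polynomial factor, the state of an epidemic after a given number of steps is no more likely than the same state produced by independent coin tosses on the half-edges. Hoeffding's inequality does the rest. No theorem about random graphs is used.

## 1. The theorems

### The model

For each $n$, let $d_1,\dots,d_n$ be degrees with even sum $2m$, and let $n_d$ of them equal $d$. Assume that, for a probability distribution $(p_d)$,

$$n_d/n\to p_d,\qquad \lambda:=\sum_d dp_d\in(0,\infty),\qquad \sum_i d_i^2=O(n).\tag{1}$$

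Take a uniformly random simple graph with these degrees. Independently for each $i$, with probability $\gamma_{d_i}$, replace vertex $i$ by a clique of $d_i$ vertices, each inheriting one edge of $i$. The result $\tilde G$ is the graph of Coupechoux and Lelarge [4], based on a model of Trapman [16]. Let $\tilde n$ be its number of vertices, and put

$$\beta_d=d\gamma_d+1-\gamma_d,\qquad \tilde\gamma=\sum_d\beta_dp_d>0 .$$

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-cn}$ for some $c>0$ and all large $n$. We write $X_n\rightsquigarrow x$ if, for every $\varepsilon>0$, w.o.p. $|X_n-x|\le\varepsilon$. This implies convergence in probability.

A point $\zeta\in[0,1]$ is *stable* for a function $g$ if $\zeta=0$ or $g<0$ on some interval $(\zeta-\eta,\zeta)$. We set $0^0=1$.

### Diffusion

Keep each edge of $\tilde G$ independently with probability $\pi$, and let $C^b(\pi)$ be the size of the largest component. Let $f(d,k,\pi)$ be the probability that a given vertex of a percolated $d$-clique lies in a component of size $k$. For $k\ge1$ define

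$$\mathbb P(K=k)=\frac1\lambda\sum_d dp_d\big[(1-\gamma_d)\mathbf 1_{k=d}+\gamma_df(d,k,\pi)\big],$$

$$\sigma_k=(1-\gamma_k)p_k+\sum_{d\ge k}d\gamma_dp_df(d,k,\pi),$$

and put $R(\pi)=\pi\,\mathbb E[K-1]$.

**Theorem A** ([4, Theorem 8]).

(i) *If $R(\pi)>1$, then $y=\mathbb E(1-\pi+\pi y)^{K-1}$ has a unique root $\zeta\in[0,1)$, and*
$$\frac{C^b(\pi)}{\tilde n}\rightsquigarrow\frac1{\tilde\gamma}\sum_k\sigma_k\big[1-(1-\pi+\pi\zeta)^k\big]>0 .$$
*We have $\zeta=0$ exactly when $\pi=1$ and $p_1=0$.*

(ii) *If $R(\pi)<1$, then $C^b(\pi)/\tilde n\rightsquigarrow0$.*

Since $\mathbb E[K-1]$ is nondecreasing in $\pi$, these are the cases $\pi>\pi_c$ and $\pi<\pi_c$ of [4], where $R(\pi_c)=1$. In the notation of [4], $k\varrho_k=\lambda\mathbb P(K=k)$ and $\mu\varrho=\lambda$. So the equation for $\zeta$ there is ours multiplied by $\mu(1-\pi+\pi y)$.

### Threshold contagion

Give each original vertex of degree $d$ an independent threshold, equal to $\ell\in\{0,\dots,d\}$ with probability $t_{d\ell}$. All vertices of a clique inherit this threshold. A vertex becomes active when its number of active neighbours exceeds its threshold. Let $C(S)$ be the final number of active vertices when the set $S$ is initially active.

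The *pivotal set* $\mathcal P$ is the largest component of the subgraph induced by the vertices of threshold zero. All $u\in\mathcal P$ start the same cascade.

With $b_{dr}(z)=\binom dr z^r(1-z)^{d-r}$, put

$$h_d(z)=dt_{d0}z^d+d\gamma_d(1-t_{d0})z+(1-\gamma_d)\sum_{\ell\ge1}t_{d\ell}\sum_{r\ge d-\ell}r\,b_{dr}(z),$$

$$w_d(z)=\beta_dt_{d0}(1-z^d)+(1-\gamma_d)\sum_{\ell\ge1}t_{d\ell}\sum_{r<d-\ell}b_{dr}(z),$$

$$h=\sum_dp_dh_d,\qquad L=\frac1{\tilde\gamma}\sum_dp_dw_d,\qquad \nu=\frac1\lambda\sum_dd(d-1)p_dt_{d0}.$$

**Theorem B** ([4, Theorem 11]). *Let $\zeta=\sup\{z\in[0,1):\lambda z^2=h(z)\}$.*

(i) *If $\nu>1$, then $\sum_d dp_dt_{d0}(1-\xi^{d-1})=\lambda(1-\xi)$ has a unique root $\xi\in[0,1)$, and*
$$\frac{|\mathcal P|}{\tilde n}\rightsquigarrow\frac1{\tilde\gamma}\sum_d\beta_dp_dt_{d0}(1-\xi^d)>0 .$$
*We have $\xi=0$ exactly when $p_1=0$ and $t_{d0}=1$ for all $d$ with $p_d>0$.*

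*Moreover $L(\zeta)>0$, and for every $\varepsilon>0$, w.o.p. all $u\in\mathcal P$ satisfy $C(\{u\})/\tilde n\ge L(\zeta)-\varepsilon$. If $\zeta$ is stable for $\lambda z^2-h(z)$, then $C(\{u\})/\tilde n\rightsquigarrow L(\zeta)$.*

(ii) *If $\nu<1$ and $q_n=o(n)$, then $\max_{|S|\le q_n}C(S)/\tilde n\rightsquigarrow0$.*

In [4] the roots in A(i) and B(i) are said to lie in $(0,1)$. This overlooks the degenerate cases identified above. The two remaining limit theorems of [4] start from a positive fraction of active vertices, and are proved in Section 7.

### Previous proofs

The proof of Theorem A in [4] percolates inside the cliques, contracts the pieces and applies Janson's percolation theorem [8]. That theorem rests on the giant component theorem of Molloy and Reed [14]. Van der Hofstad, van Leeuwaarden and Stegehuis [7] allow general communities in place of cliques, and they also import the giant component theorem. The proof of Theorem B in [4] is a reduction to extended forms of Lelarge's cascade theorems [13]; see also Amini [2]. The passage to simple graphs uses Janson [9].

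The simplest route I know to these imported results is the method of Janson and Luczak [10, 11]. It builds the graph in continuous time and proves uniform laws of large numbers for death processes. For the giant component it must also control the error caused by restarting the exploration. Other proofs of the giant component theorem combine a branching process approximation with sprinkling (Bollobás and Riordan [3]) or with a local-to-global criterion (van der Hofstad [6]).

### What is new

The new step is Lemma 1, which to my knowledge has not appeared before. It replaces the analysis of a random process by the ratio of two explicit products. The resulting proof has no death process, differential equation, martingale, branching process approximation or sprinkling. It needs no contracted graph or auxiliary degree sequence, and one estimate serves both epidemics. The only outside result is Hoeffding's inequality.

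The statements are also stronger than those of [4] in three ways:

- They assume $\sum d_i^2=O(n)$ instead of $\sum d_i^3=O(n)$.
- The error probabilities are exponentially small. For the ordinary giant component this was known, under weaker hypotheses [3].
- In B(ii) the seeds may be chosen after seeing the graph, rather than uniformly at random.

Several ideas are borrowed. The exploration is standard. The labels in Lemma 1 are a static form of the lifetimes in [10, 11], where the function $\lambda z^2-h(z)$ also appears. The lemma is an analogue of the binomial bound on component sizes in $G(n,p)$ behind Karp's gap argument [12, 1]; see also Ráth [15]. Splitting $\pi$ as $\sqrt\pi\cdot\sqrt\pi$ comes from [8]. Passing to simple graphs by exponential bounds follows [3].

## 2. The comparison inequality

Let $\Omega$ be a finite set containing a linearly ordered set $H$ of $2m\ge2$ *half-edges*. Let $\operatorname{cl}$ be any closure operator on $\Omega$: it is monotone and idempotent, and $A\subseteq\operatorname{cl}(A)$. Let $M$ be a uniformly random perfect matching of $H$.

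The *cascade* $\langle S\rangle$ of a seed $S\subseteq\Omega$ is the smallest closed set that contains $S$ and contains the $M$-partner of each of its half-edges.

Explore it as follows, starting from $A_0=\operatorname{cl}(S)$. Suppose that $s$ pairs $(a_1,b_1),\dots,(a_s,b_s)$ have been revealed. If $A_s$ contains no other half-edge, stop and put $\tau=s$. Otherwise let $a_{s+1}$ be the first other half-edge of $A_s$, reveal its partner $b_{s+1}$, and put $A_{s+1}=\operatorname{cl}(A_s\cup\{b_{s+1}\})$.

Then $A_s=\operatorname{cl}(S\cup\{b_1,\dots,b_s\})$ contains all $2s$ revealed half-edges, and $A_\tau=\langle S\rangle$. Writing $z_s=\sqrt{1-s/m}$, we have

$$|H\setminus A_s|\le 2mz_s^2\quad\text{for }s\le\tau,\qquad\text{with equality for }s=\tau. \tag{2}$$

Let $B_z$ contain each half-edge independently with probability $1-z$.

**Lemma 1.** *For every seed $S$, every $0\le s\le m$ and every family $\mathcal A$ of subsets of $\Omega$,*

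$$\mathbb P\big(\tau\ge s,\ A_s\in\mathcal A\big)\le 2m(m+1)\,\mathbb P\big(\operatorname{cl}(S\cup B_{z_s})\in\mathcal A\big).$$

*Proof.* Write $z=z_s$. A *history* is a possible outcome $\omega=(a_1,b_1,\dots,a_s,b_s)$ of the first $s$ steps. It occurs exactly when $M$ contains its $s$ pairs, so

$$\mathbb P(\omega)=\prod_{j=0}^{s-1}\frac1{2m-2j-1}.$$

Give the half-edges independent uniform labels $U_e\in[0,1]$, and take $B_z=\{e:U_e>z\}$. Let $E_\omega$ be the event that

$$U_{b_1}>\dots>U_{b_s}>z,\qquad U_{a_j}<U_{b_j}\ \text{ for all }j,\qquad\text{all other labels are at most }z .$$

On $E_\omega$, the half-edge $b_j$ has the largest label outside the first $j-1$ pairs, and $a_j$ is determined by those pairs. So the labels determine $\omega$, and the events $E_\omega$ are disjoint.

On $E_\omega$ we also have $\{b_1,\dots,b_s\}\subseteq B_z\subseteq A_s(\omega)$. Hence $\operatorname{cl}(S\cup B_z)=A_s(\omega)$.

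The probability that each of the $s$ pairs has a label above $z$, and no other half-edge does, is $(1-z^2)^sz^{2(m-s)}$. Given this, all $2^ss!$ ways to orient and order the pairs are equally likely, and $E_\omega$ is one of them. Since $\prod_{j<s}(2m-2j)=2^ss!\binom ms$,

$$\frac{\mathbb P(E_\omega)}{\mathbb P(\omega)}=\binom ms(1-z^2)^sz^{2(m-s)}\cdot\prod_{j=0}^{s-1}\frac{2m-2j-1}{2m-2j}\ \ge\ \frac1{m+1}\cdot\frac1{2m}.$$

Indeed, the first factor is the probability that $\operatorname{Bin}(m,s/m)$ equals its mode $s$, and the second is at least $\prod_{i=2}^{2m}\frac{i-1}{i}$. Now sum over the histories with $A_s(\omega)\in\mathcal A$. ∎

## 3. Independent blocks

We use Hoeffding's inequality [5]: if $X_i\in[0,c_i]$ are independent, then

$$\mathbb P\Big(\Big|\sum_i(X_i-\mathbb EX_i)\Big|\ge a\Big)\le2\exp\Big(-2a^2\Big/\sum_ic_i^2\Big).$$

Assumption (1) has three elementary consequences.

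- By Fatou's lemma, $\sum d^2p_d<\infty$.
- We have $\sum_d(d+1)|n_d/n-p_d|\to0$, because the terms with $d>D$ contribute $O(1/D)$ uniformly in $n$. In particular $2m/n\to\lambda$.
- By Cauchy–Schwarz, any $q$ of the degrees have sum $O(\sqrt{qn})$.

Let $H=H_1\sqcup\dots\sqcup H_n$ with $|H_i|=d_i$. The matching $M$ defines a multigraph on $\{1,\dots,n\}$. Every simple graph with these degrees arises from $\prod d_i!$ matchings, so conditioning on simplicity gives the uniform simple graph. A crude bound on the cost of this conditioning is enough.

**Lemma 2.** $\mathbb P(M\text{ is simple})\ge n^{-O(1)}$.

*Proof.* Let $X$ count loops and pairs of parallel non-loop edges, and let $Q=\sum\binom{d_i}2$. Then
$$\mathbb EX\le\frac Q{2m-1}+\frac{Q^2}{(2m-1)(2m-3)}=O(1).$$
So at least half of all matchings have $X\le J$, for a constant integer $J$.

In such a matching, let $uv$ be a loop or a repeated edge. There are $O(\sqrt n)$ vertices equal or adjacent to $u$ or $v$, and they meet $O(n^{3/4})$ edges. For large $n$, some non-loop edge $u'v'$ therefore meets none of them. Switching $uv,u'v'$ to $uu',vv'$ lowers $X$.

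Thus half of all matchings lie within $J$ switches of a simple one. At most $m^{2J}$ matchings lie within $J$ switches of a given one, so $\mathbb P(M\text{ is simple})\ge\frac12m^{-2J}$. ∎

A *block model* has $\Omega=\bigsqcup_i(V_i\sqcup H_i)$ with $|V_i|\le d_i+1$, and a closure operator that acts separately on each block $V_i\sqcup H_i$. The set $V_i$ and the operator of block $i$ may be random. The blocks are independent of each other and of $M$, and the law of block $i$ depends only on $d_i$.

Put $V=\bigcup V_i$. With $\mathbb E_d$ referring to a block $i$ of degree $d$, define

$$h(z)=\sum_dp_d\,\mathbb E_d|H_i\setminus\operatorname{cl}(B_z)|,\qquad w(z)=\sum_dp_d\,\mathbb E_d|V_i\cap\operatorname{cl}(B_z)|,\qquad g(z)=\lambda z^2-h(z).$$

These are uniformly convergent series of polynomials, hence continuous on $[0,1]$, and $w$ is nonincreasing. For a seed $S$, define $Z(S)=z_\tau$ and $W(S)$, so that

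$$|H\setminus\langle S\rangle|=2mZ(S)^2,\qquad |V\cap\langle S\rangle|=nW(S).$$

Fix a sequence $2\le q_n=o(n)$. Call $S$ *small* if $|S|\le q_n$, and *admissible* if it is small or is an initial segment of $H$. From now on $M$ is conditioned to be simple.

**Proposition 3.** *In a block model, for each fixed $\varepsilon>0$, the following hold w.o.p.*

(a) *If $g>0$ on a fixed closed interval $I$, then no admissible $S$ has $Z(S)\in I$.*

(b) *Every small $S$ has $|W(S)-w(Z(S))|\le\varepsilon$.*

(c) *If $\zeta$ is a fixed stable point for $g$, then every small $S$ has $W(S)\le w(\zeta)+\varepsilon$.*

*Proof.* Fix a small $\delta>0$. Call a closed set $A$ *$z$-typical* if $|H\setminus A|/n$ is within $\delta$ of $h(z)$ and $|V\cap A|/n$ is within $\delta$ of $w(z)$.

For $A=\operatorname{cl}(B_z)$, both counts are sums of $n$ independent terms, the $i$th lying in $[0,d_i+1]$. Their means, divided by $n$, tend to $h(z)$ and $w(z)$ uniformly in $z$. By Hoeffding's inequality and (1), $\operatorname{cl}(B_z)$ fails to be $z$-typical with probability at most $e^{-cn}$, uniformly in $z$, for large $n$.

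We claim that w.o.p.

$$\text{for all admissible }S\text{ and all }s\le\tau,\qquad A_s=\operatorname{cl}(S\cup A)\ \text{ for some }z_s\text{-typical }A. \tag{3}$$

First let $M$ be unconditioned. Fix the blocks, $S$ and $s$, and apply Lemma 1 to the family $\mathcal A$ of sets not of the form in (3). Since $\operatorname{cl}(S\cup B_z)=\operatorname{cl}(S\cup\operatorname{cl}(B_z))$, the event on the right of the lemma forces $\operatorname{cl}(B_{z_s})$ to be atypical.

As $|\Omega|=O(n)$, there are $e^{o(n)}$ choices of $(S,s)$. Sum over them, average over the blocks, and divide by the probability in Lemma 2. This shows that (3) fails with probability at most $e^{o(n)}e^{-cn}$.

The rest is deterministic. In (3), $A_s\supseteq A$, and the two sets agree on every block that misses $S$. If $S$ is small, they therefore differ in $O(\sqrt{q_nn})=o(n)$ elements.

(a) Take $s=\tau$. By (2) and (3), $2mZ(S)^2\le n\,(h(Z(S))+\delta)$. So $g(Z(S))\le\delta+o(1)$, and it suffices to choose $\delta<\min_Ig$.

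(b) Take $s=\tau$ and $\delta<\varepsilon$.

(c) If $\zeta=0$, use (b) and the monotonicity of $w$. Otherwise choose $y<\zeta$ with $g(y)<0$ and $w(y)\le w(\zeta)+\varepsilon/2$. Suppose $Z(S)\le y$. Then $s=\lceil m(1-y^2)\rceil$ is at most $\tau$, and $z_s=y+o(1)$. By (2) and (3),
$$2mz_s^2\ge|H\setminus A_s|\ge n\,(h(z_s)-\delta-o(1)).$$
Hence $g(y)\ge-\delta-o(1)$, which is false for $\delta<|g(y)|$ and large $n$. So $Z(S)>y$, and (b) with $\varepsilon/2$ finishes the proof. ∎

## 4. Components

Suppose that each block carries a graph on $V_i\sqcup H_i$. Let $\Gamma$ be the union of these graphs, and let $\operatorname{cl}(A)$ be the union of the components of $\Gamma$ that meet $A$. Then $\langle S\rangle$ is the union of the components of $\Gamma\cup M$ that meet $S$, and $w(1)=0$.

Take a block whose degree is $d$ with probability $dp_d/\lambda$, and a uniformly chosen half-edge in it. Let $N$ be the number of other half-edges in its $\Gamma$-component. The half-edge avoids $\operatorname{cl}(B_z)$ exactly when all these $N+1$ half-edges avoid $B_z$. Hence

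$$g(z)=\lambda z\,(z-\mathbb Ez^N),\qquad z-\mathbb Ez^N=(1-z)\Big(\sum_{j\ge0}\mathbb P(N>j)z^j-1\Big).$$

The last series is nondecreasing on $[0,1]$, going from $\mathbb P(N>0)$ to $\mathbb EN$. There are two cases.

- If $\mathbb EN<1$, then $g<0$ on $(0,1)$. Put $\xi=1$.
- If $\mathbb EN>1$, the series is strictly increasing. So $z=\mathbb Ez^N$ has a unique root $\xi\in[0,1)$, with $g<0$ on $(0,\xi)$ and $g>0$ on $(\xi,1)$. Also $\xi=0$ exactly when $\mathbb P(N=0)=0$.

Let $W_1\ge W_2$ be the two largest values of $|V\cap\mathcal C|/n$ over the components $\mathcal C$ of $\Gamma\cup M$. Put $W_2=0$ if there is only one component.

**Proposition 4.** *If $\mathbb EN\ne1$, then $W_1\rightsquigarrow w(\xi)$ and $W_2\rightsquigarrow0$.*

*Proof.* The point $\xi$ is stable. Proposition 3(c), for seeds of at most two elements, gives $W_1+W_2\le w(\xi)+\varepsilon$ w.o.p. It remains to bound $W_1$ from below when $\mathbb EN>1$.

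Fix a small $\eta>0$. As $S$ runs through the initial segments of $H$, the value $Z(S)$ falls from $1$ to $0$. By Proposition 3(a), w.o.p. it avoids $[\xi+\eta,1-\eta]$. So adding some single half-edge $e$ makes it jump over this interval.

What is added to the cascade at that moment is the one component $\langle\{e\}\rangle$. Counting its half-edges gives

$$1-Z(\{e\})^2\ge(1-\eta)^2-(\xi+\eta)^2,\qquad\text{so}\qquad Z(\{e\})^2\le(\xi+\eta)^2+2\eta .$$

By Proposition 3(b), $W_1\ge W(\{e\})\ge w(\xi)-2\varepsilon$ when $\eta$ is small enough. ∎

## 5. Proof of Theorem A

In all applications, $V_i$ is the vertex $i$ or the clique replacing it, and each half-edge belongs to one vertex of $V_i$. The clique edges together with $M$ give $\tilde G$. Hoeffding's inequality gives $\tilde n/n\rightsquigarrow\tilde\gamma$.

Let $\rho=\sqrt\pi$. Form $\Gamma$ by keeping each clique edge with probability $\pi$ and linking each half-edge to its vertex with probability $\rho$, all independently. An edge between blocks has both of its links with probability $\pi$. So the components of $\Gamma\cup M$, restricted to $V$, are those of the percolated graph.

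With probability $1-\rho$ the chosen half-edge is unlinked and $N=0$. Otherwise $N$ is $\operatorname{Bin}(K-1,\rho)$. Thus $\mathbb EN=R(\pi)$, and Proposition 4 gives (ii).

For (i), substitute
$$z=1-\rho+\rho y,\qquad x=1-\rho+\rho z=1-\pi+\pi y .$$
Here $x$ is the probability that a half-edge is unlinked or lies outside $B_z$. After percolation inside a block, a piece whose vertices own $k$ half-edges avoids $\operatorname{cl}(B_z)$ with probability $x^k$. Therefore

$$z-\mathbb Ez^N=\rho\,(y-\mathbb Ex^{K-1}),\qquad w(z)=\sum_k\sigma_k(1-x^k).$$

The root $\xi$ of Section 4 satisfies $\xi\ge\mathbb P(N=0)\ge1-\rho$. So it corresponds to a unique root $y=\zeta\in[0,1)$. Proposition 4 gives the stated limit, which is positive because $x<1$.

Finally, $\zeta=0$ means $\mathbb E(1-\pi)^{K-1}=0$, that is, $\pi=1$ and $p_1=0$. ∎

## 6. Proof of Theorem B

**The pivotal set.** Let $\Gamma$ consist of all clique edges and all links from half-edges to their vertices in the blocks of threshold zero. Other blocks get no edges. Restricted to $V$, the components of $\Gamma\cup M$ are the components of the threshold-zero subgraph, together with singletons.

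In a block of degree $d$, we have $N=d-1$ with probability $t_{d0}$, and $N=0$ otherwise. So $\mathbb EN=\nu$, the equation $z=\mathbb Ez^N$ is the stated equation for $\xi$, and $w(z)=\sum_d\beta_dp_dt_{d0}(1-z^d)$. Section 4 now gives all the claims about $\xi$ and $|\mathcal P|$. It also shows that the largest component is w.o.p. unique.

**The cascade as a block model.** On the same blocks, now call a set closed if it obeys two rules:

1. If it contains a vertex, it contains that vertex's half-edges.
2. It contains a vertex $v$ whenever the number of half-edges and clique neighbours of $v$ in the set exceeds the threshold of $v$.

For $S\subseteq V$, let $F$ be the final active set. Induction on the activations gives $F\subseteq\langle S\rangle$. Conversely, add to $F$ both halves of each edge of $M$ that touches $F$. The resulting set is closed, because a half-edge of a vertex outside $F$ is added only if it leads to an active neighbour. This set contains $S$ and the partners of its half-edges. Hence $F=V\cap\langle S\rangle$ and $C(S)=nW(S)$.

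For a block of degree $d$, let $\kappa=d$ if it is a clique with positive threshold. Otherwise let $\kappa$ be its threshold. If more than $\kappa$ of its half-edges lie in $B_z$, then the whole block lies in $\operatorname{cl}(B_z)$. If not, the closure adds nothing to that block. For a clique with positive threshold, this holds because each vertex owns just one half-edge.

The number of half-edges of the block outside $B_z$ is $\operatorname{Bin}(d,z)$. It follows that the function $h$ of Section 3 is the function $h$ of Theorem B, and that $w=\tilde\gamma L$. In particular $g(0)=0$ and $w(1)=0$.

**The sign of $g$ near 1.** A half-edge avoids $\operatorname{cl}(B_z)$ exactly when it avoids $B_z$ and at most $\kappa$ of the other $d-1$ half-edges of its block lie in $B_z$. So

$$\frac{g(z)}{z(1-z)}=\sum_{d\ge1}dp_d\,\frac{\mathbb P_d\big(\operatorname{Bin}(d-1,1-z)>\kappa\big)}{1-z}-\lambda\ \longrightarrow\ \lambda(\nu-1)\qquad(z\uparrow1). \tag{4}$$

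The limit follows by dominated convergence, since the fraction in the sum is at most $d-1$ and tends to $(d-1)t_{d0}$.

**The case $\nu<1$.** By (4), the point $1$ is stable. Since $w(1)=0$, Proposition 3(c) gives (ii).

**The case $\nu>1$.** By (4) and the definition of $\zeta$, we have $\zeta<1$ and $g>0$ on $(\zeta,1)$. Also $L(\zeta)>0$, because $p_dt_{d0}>0$ for some $d\ge2$.

The following statements hold w.o.p. for all $u\in\mathcal P$ at once. The cascade from $u$ contains $\mathcal P$, so $W(\{u\})$ is at least a positive constant. Since $w$ is continuous and $w(1)=0$, Proposition 3(b) gives $Z(\{u\})\le1-\eta_0$ for a constant $\eta_0>0$.

For any fixed $\eta>0$, Proposition 3(a) excludes $[\zeta+\eta,1-\eta_0]$, so $Z(\{u\})<\zeta+\eta$. For small $\eta$, Proposition 3(b) then gives $W(\{u\})\ge w(\zeta)-\varepsilon$. If $\zeta$ is stable, Proposition 3(c) gives the matching upper bound. Divide by $\tilde n/n\rightsquigarrow\tilde\gamma$. ∎

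## 7. A positive fraction of seeds

Fix numbers $\alpha_d\in(0,1]$.

**Theorem C** ([4, Theorems 13 and 10]).

(i) *In the threshold model, activate each whole block of degree $d$ initially with probability $\alpha_d$, independently. Let $\zeta$ be the largest root in $[0,1)$ of $\lambda z^2-\sum_dp_d(1-\alpha_d)h_d(z)$. If $\zeta$ is stable for this function, then the final number $C$ of active vertices satisfies*
$$\frac C{\tilde n}\rightsquigarrow\frac1{\tilde\gamma}\sum_dp_d\big[\alpha_d\beta_d+(1-\alpha_d)w_d(\zeta)\big].$$

(ii) *In the diffusion model, make each vertex of degree $d$ a seed with probability $\alpha_d$, independently. Let $C$ count the vertices joined to a seed in the percolated graph. Put*
$$\varphi(x)=\frac1\lambda\sum_{d\ge1}dp_d\Big[(1-\gamma_d)(1-\alpha_d)x^{d-1}+\gamma_d\sum_kf(d,k,\pi)(1-\alpha_d)^kx^{k-1}\Big].$$
*Then $y=\varphi(1-\pi+\pi y)$ has a unique root $\zeta\in[0,1)$. With $x=1-\pi+\pi\zeta$,*
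$$\frac C{\tilde n}\rightsquigarrow\frac1{\tilde\gamma}\sum_dp_d\Big[(1-\gamma_d)\big(1-(1-\alpha_d)x^d\big)+d\gamma_d\sum_kf(d,k,\pi)\big(1-(1-\alpha_d)^kx^k\big)\Big].$$

The function $h$ printed before Theorem 10 of [4] has probabilities of activity where probabilities of inactivity belong. Part (ii) is the corrected form, whose formulas reduce to those of Theorem A at $\alpha=0$, as the authors intend. It needs no stability hypothesis.

*Proof.* Let $S_0$ be the initially active set. In the cascade model of Section 6, or the model of Section 5, replace $\operatorname{cl}(A)$ by $\operatorname{cl}(A\cup S_0)$. This is again a block model, and $C=nW(\varnothing)$.

If $z_*$ is stable and $g>0$ on $(z_*,1]$, then $W(\varnothing)\rightsquigarrow w(z_*)$. Indeed, Proposition 3(a) and (b) give the lower bound, and (c) gives the upper bound. It remains to find $z_*$.

(i) A seeded block lies wholly in the closure, and an unseeded block behaves as before. So $g$ is the function in the statement, and $w(\zeta)/\tilde\gamma$ is the stated limit. Since $g(0)=0$ and $g(1)=\sum_dd\alpha_dp_d>0$, we can take $z_*=\zeta$.

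(ii) A piece of a block now avoids the closure only if it also contains no seed. So $w(z)/\tilde\gamma$ is the displayed limit expression evaluated at $x=1-\rho+\rho z$. If $\pi=0$, then $\zeta=\varphi(1)<1$ and $w$ is constant, so Proposition 3(b) suffices.

If $\pi>0$, the substitution of Section 5 gives
$$g(z)=\lambda z\,G(z),\qquad G(z)=z-1+\rho-\rho\varphi(x)=\rho\,(y-\varphi(x)).$$
The function $G$ is concave on $[0,1]$, with $G(1-\rho)\le0<G(1)$. So it has a unique root $z_*$, which lies in $[1-\rho,1)$. It is negative before $z_*$ and positive after it. This root corresponds to $y=\zeta$. ∎

## References

1. N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016, Chapter 11.
2. H. Amini, Bootstrap percolation and diffusion in random graphs with given vertex degrees, *Electron. J. Combin.* 17 (2010).
3. B. Bollobás and O. Riordan, An old approach to the giant component problem, *J. Combin. Theory Ser. B* 113 (2015), 236–260.
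4. E. Coupechoux and M. Lelarge, How clustering affects epidemics in random networks, *Adv. in Appl. Probab.* 46 (2014), 985–1008. Theorem numbers and comments refer to the February 2012 version, arXiv:1202.4974.
5. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
6. R. van der Hofstad, The giant in random graphs is almost local, arXiv:2103.11733.
7. R. van der Hofstad, J. S. H. van Leeuwaarden and C. Stegehuis, Hierarchical configuration model, arXiv:1512.08397.
8. S. Janson, On percolation in random graphs with given vertex degrees, *Electron. J. Probab.* 14 (2009), no. 5.
9. S. Janson, The probability that a random multigraph is simple, *Combin. Probab. Comput.* 18 (2009), 205–225.
10. S. Janson and M. J. Luczak, A simple solution to the $k$-core problem, *Random Structures Algorithms* 30 (2007), 50–62.
11. S. Janson and M. J. Luczak, A new approach to the giant component problem, *Random Structures Algorithms* 34 (2009), 197–216.
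12. R. M. Karp, The transitive closure of a random digraph, *Random Structures Algorithms* 1 (1990), 73–93.
13. M. Lelarge, Diffusion and cascading behavior in random networks, *Games Econom. Behav.* 75 (2012), 752–775; arXiv:1012.2062.
14. M. Molloy and B. Reed, A critical point for random graphs with a given degree sequence, *Random Structures Algorithms* 6 (1995), 161–179; and The size of the giant component of a random graph with a given degree sequence, *Combin. Probab. Comput.* 7 (1998), 295–305.
15. B. Ráth, A moment-generating formula for Erdős–Rényi component sizes, arXiv:1707.05169.
16. P. Trapman, On analytical approaches to epidemics on networks, *Theoret. Population Biol.* 71 (2007), 160–173.
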